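\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Id}{Id}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\al{\alpha}
\def\T{\mathcal T}
\def\Q{\mathcal Q}
\def\E{\mathcal E}
\def\m{\mathfrak m}

\title{Orders of Accumulation of Entropy near Homoclinic Tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $r$ be a positive integer and $\al$ a countable ordinal. We prove that every $C^r$ diffeomorphism of a closed surface with a homoclinic tangency is a $C^r$ limit of diffeomorphisms whose order of accumulation of entropy is exactly $\al$. For $r=1$ and $\al\geq1$, the diffeomorphisms of order $\al$ and those with a tangency have the same closure. We deduce that every compact manifold of dimension at least $2$ carries a $C^r$ diffeomorphism of order $\al$.
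\end{abstract}

\tableofcontents

\section{Introduction}

The entropy structure of a dynamical system $(X,f)$, introduced by Downarowicz \cite{D}, records how much of the entropy of each invariant measure is still hidden at a given scale. From it one builds an increasing transfinite sequence of functions $u_\gamma$ on the invariant measures. The sequence becomes constant at a countable ordinal $\al_0(f)$, called the order of accumulation of entropy. By a theorem of Boyle and Downarowicz \cite{BD}, its final term is the residual entropy: the least entropy that a symbolic extension has to add to a given measure.

Burguet and McGoff \cite{BM} showed that $\al_0$ takes every countable value. McGoff \cite{McG} then realized each value by a continuous surjection of any compact manifold, and by a homeomorphism in dimension at least $2$, with any prescribed positive norm of the residual entropy when $\al_0\geq 1$. For differentiable maps there are two restrictions. Maps of class $C^\infty$ have order $0$ \cite{Buz,BFF}, and so do diffeomorphisms that are $C^1$ away from homoclinic tangencies \cite{LVY}. In the other direction, the constructions of Downarowicz and Newhouse \cite{DN} and Burguet \cite{Bur} give infinite orders in finite smoothness, as observed in \cite{BM}. Buzzi, Crovisier and Fisher \cite{BCF} found that generic conservative $C^1$ diffeomorphisms without a dominated splitting have order $\omega$.

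Our main result, Theorem \ref{mainThm}, says that on surfaces every order occurs near every tangency, in every finite smoothness. Precisely, if $M$ is a closed surface, $1\leq r<\infty$, and $\al$ is a countable ordinal, then
\[
\overline{\{f\in\Diff^r(M):\al_0(f)=\al\}}\ \supseteq\ \overline{\{f\in\Diff^r(M): f\text{ has a homoclinic tangency}\}}.
\]
For $r=1$ and $\al\geq1$ the two sets are equal. For $r\geq2$ the right side contains the Newhouse domain, a nonempty open set \cite{N}, in which all the level sets of $\al_0$ are therefore dense. The approximating maps are $C^\infty$ except at one point. Corollary \ref{existenceCor} deduces McGoff's theorem in dimension at least $2$ with $C^r$ diffeomorphisms in place of homeomorphisms. We do not prove the reverse inclusion for $r\geq2$, and we do not treat dimension one or density in higher dimensions.

As in \cite{DN}, hidden entropy is created by folding an arc of tangency with a rapidly oscillating function. We also use the flat tangencies and rescaling method of Gonchenko, Turaev and Shilnikov \cite{GTS1,GTS2}, and Yomdin's theory as applied in \cite{Buz}. The difficulty is to find $\al_0$ exactly, since a fold also acts on orbits of the surrounding dynamics, which we do not control. We place the folds near a saddle whose nearby recurrent points all lie in one quadrant, and we orient the tangencies as in the simplest case of Gavrilov and Shilnikov \cite{GS}. Every recurrent orbit that meets a fold must then follow a long prescribed itinerary. Most of its length is chosen by means of a saddle with a very small exponent, which shadows a horseshoe built earlier. The folds are arranged along a tree extracted from the examples of \cite{BM,McG}.

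Section \ref{secBack} collects background, and Section \ref{secTrees} constructs the trees. Section \ref{secReturn} produces the two kinds of saddles just mentioned. The basic perturbation is carried out in Section \ref{secFold} and iterated in Section \ref{secInd}. The transfinite sequence is computed in Section \ref{secComp}, and the main results are proved in Section \ref{secMain}.

\section{Background}\label{secBack}

\subsection{Entropy structure}
Let $f$ be a homeomorphism of a compact metric space with finite topological entropy. We compare measures by the norm $\|\nu\|_*=\sup\int\varphi\,d\nu$, the supremum being over $1$-Lipschitz $\varphi$ with $|\varphi|\leq1$. Let $\E_n(z)$ be the uniform probability measure on $z,\dots,f^{n-1}z$. The Bowen ball $B(x,n,\epsilon)$ is the set of $z$ with $\dist(f^tz,f^tx)\leq\epsilon$ for $0\leq t\leq n$.

For ergodic $\nu$ and $0<\sigma<1$, let $h(\nu,\epsilon,\sigma)$ be the upper exponential growth rate of the least number of $(n,\epsilon)$ Bowen balls whose union has measure greater than $\sigma$. It increases to the entropy $h(\nu)$ as $\epsilon\to0$ \cite{Kat}. Put $h_k(\nu)=h(\nu,2^{-k},1/2)$, and extend $h_k$ to all invariant measures by integrating over the ergodic decomposition. Then $(h_k)$ is an entropy structure (\cite{D}; see also \cite[Section 2]{McG}).

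Let $\tau_k=h-h_k$, and let a tilde denote the upper semi-continuous (u.s.c.) envelope. The \textbf{transfinite sequence} is given by
\begin{equation}\label{transEq}
u_0=0,\qquad u_{\gamma+1}=\lim_k\widetilde{u_\gamma+\tau_k},\qquad u_\gamma=\widetilde{\sup_{\beta<\gamma}u_\beta}\quad(\gamma\text{ a limit ordinal}).
\end{equation}
The \textbf{order of accumulation} $\al_0(f)$ is the least $\al$ with $u_\al=u_{\al+1}$. We write $\|u_\gamma\|$ for the supremum norm.

\begin{fact}\label{entFact}
\begin{enumerate}
\item Each bounded $u_\gamma$ is u.s.c.\ and concave.
\item The maps $f$ and $f^{-1}$ have the same transfinite sequence.
\item If $f$ is $h$-expansive or $C^\infty$, then $\al_0(f)=0$.
\item Suppose $X$ is a compact invariant set that carries every ergodic measure of positive entropy. Then $f$ and $f|_X$ have the same $\al_0$ and the same norms $\|u_\gamma\|$.
\end{enumerate}
\end{fact}
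For (1) and (3), see \cite{BD,BM,BFF,Buz}. Statement (2) holds because the entropy structure can be defined through entropies of partitions \cite{D}. Statement (4) follows from the Embedding Lemma (\cite{BM}, \cite[Section 2]{McG}), applied to the closed face of measures carried by $X$.

\begin{thm}[\cite{BM,McG}]\label{oldThm}
For each countable $\al\geq1$ there is a homeomorphism of a compact metric space for which $\al_0=\al$ and $u_\al$ is bounded.
\end{thm}

\subsection{Saddles and perturbations}
Fix an integer $r\geq1$ and a closed surface $M\subset\R^D$. Maps on $M$ are extended to a tubular neighborhood by the nearest point projection $\Pi$. Let $\HT^r$ be the set of $C^r$ diffeomorphisms with a homoclinic tangency. A \textbf{small perturbation} of a $C^\infty$ diffeomorphism is one that can be taken arbitrarily close to it in the $C^\infty$ topology.

Let $p$ be a periodic saddle with period $\pi$ and multipliers $|\zeta|<1<|\lambda|$. We write $O(p)$ for its orbit, $\mu_p$ for its periodic measure, $W^s(p)$ and $W^u(p)$ for the invariant manifolds of the orbit, and $\chi(p)=\pi^{-1}\log|\lambda|$. Two saddles are \textbf{related} if they have the same orbit or are homoclinically related. A \textbf{homoclinic arc} of $p$ is a compact arc common to $W^u(p)\setminus O(p)$ and $W^s(p)\setminus O(p)$.

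The saddle is \textbf{dissipative} if $|\lambda\zeta|<1$, and \textbf{nonresonant} if $\log|\zeta|/\log|\lambda|$ is irrational. By Sternberg's theorem, a nonresonant saddle of a $C^\infty$ diffeomorphism has arbitrarily small \textbf{linear charts}. These are smooth charts $V=[-1,1]^2$ such that $V,\dots,f^{\pi-1}(V)$ are disjoint and $f^\pi$ is given on $V$ by $A(x,y)=(\lambda x,\zeta y)$.

A small perturbation supported near $p$, and preserving $O(p)$, makes $p$ nonresonant. Compact pieces of invariant manifolds vary continuously in the $C^\infty$ topology. So if $p$ had a homoclinic arc, a second small perturbation restores a subarc.

We use the following standard properties of the chain recurrent set \cite{C}. The set $\CR(f)=\CR(f^k)$ is compact and invariant and carries all invariant measures. Any neighborhood of it contains $\CR(g)$ for all $g$ that are $C^0$ close to $f$. If $\Omega$ is compact and $f^k(\Omega)\subset\interior\Omega$, then no point outside $\Omega$ whose $f^k$-orbit enters $\Omega$ is chain recurrent.

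\subsection{Background lemmas}
\begin{thm}[\cite{GTS1,GTS2}; see also \cite{Kal}]\label{GTSThm}
Every element of $\HT^r$ is a $C^r$ limit of $C^\infty$ diffeomorphisms having a saddle with a homoclinic arc.
\end{thm}
The cited papers perturb a quadratic tangency into a tangency of any prescribed order. The form above follows, since any tangency can be approximated by a quadratic tangency of a $C^\infty$ map, and a tangency of order greater than $r$ becomes an arc after a $C^r$-small cutoff.

Let $Q=[0,1]^2$. For a map $\varphi$ on $Q$, put $|\varphi|_s=\max_{1\leq i\leq s}\sup\|D^i\varphi\|$. Restricting $\varphi$ to a subsquare of side $1/n$ and rescaling divides $|\varphi|_s$ by at least $n$. If $|\varphi|_s\leq1$, then $|G\circ\varphi|_s\leq C_s\|G\|_{C^s}|\varphi|_s$.

\begin{lem}[\cite{Y,Gr}]\label{YomdinLem}
For each $s$ there is $C=C(s,D)$ with the following property. Suppose $\Phi:Q\to\R^D$ is $C^s$ and $\|D^s\Phi\|\leq K$, where $K\geq1$. Then the preimage of any unit ball is covered by the images of at most $CK^{2/s}$ maps $\theta:Q\to Q$ with $|\theta|_s\leq1$ and $|\Phi\circ\theta|_s\leq1$.
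\end{lem}

The next lemma is the usual cone criterion for a horseshoe (see \cite{PT}), applied to the cone $|dY|\leq(1+\|\partial_xR_2\|)|dx|$ and its complement.

\begin{lem}\label{horseLem}
Let $J=[x_-,x_+]\subset(0,\infty)$, and let $R=(R_1,R_2)$ be a $C^1$ embedding of $J\times[-1,1]$ into $\R\times(-1,1)$, with coordinates $(x,Y)$, such that
\[
\|\partial_YR\|\,(1+\|\partial_xR_2\|)\leq1/100.
\]
Let $J_1,\dots,J_n\subset\interior J$ be disjoint compact intervals. Suppose that on each strip $J_i\times[-1,1]$ we have $|\partial_xR_1|\geq2$, with $R_1<0$ on one vertical side and $R_1>x_+$ on the other. Then the maximal invariant set in the union of the strips is hyperbolic and conjugate to the full shift on $n$ symbols. The stable manifold of each of its points crosses $J\times\{0\}$ transversally, and the unstable manifold crosses $\{0\}\times(-1,1)$ transversally.
\end{lem}

\section{Weighted trees}\label{secTrees}

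A \textbf{tree} is a nonempty set $\T$ of finite sequences of positive integers, closed under initial segments and without infinite branches, in which a node $v$ has either no children or all the children $(v,n)$, $n\in\N$. The parent of $w$ is denoted $w^*$. A basic neighborhood of $v$ consists of $v$ together with the subtrees rooted at all but finitely many of its children. By well-founded induction, $\T$ is compact and metrizable.

Number the nodes so that parents precede children. If $w\to v$ with $w\neq v$, then eventually $w$ is a descendant of $v$, and the numbers of all nodes after $v$ on the path to $w$ tend to infinity. Consequently:
\begin{equation}\label{contEq}
\text{$w\mapsto x_w$ is continuous whenever $\sum_w\dist(x_w,x_{w^*})<\infty$.}
\end{equation}

A \textbf{weight} is a function $b:\T\to[0,\infty)$ whose jumps $j(w)=b(w^*)-b(w)$ are all positive. Set $j=0$ at the root, and let $j_k$ be $j$ with its values at the first $k$ nodes replaced by $0$. For bounded u.s.c.\ $\psi\geq0$ on $\T$, put
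\[
\psi^+(v)=\lim_k\widetilde{\psi+j_k}\,(v)=\max\Bigl(\psi(v),\ \limsup_{w\to v,\ w\neq v}(\psi+j)(w)\Bigr).
\]
Define $U_\gamma$ by \eqref{transEq} with $j_k$ in place of $\tau_k$, so that $U_{\gamma+1}=U_\gamma^+$. The weight $b$ is u.s.c., and $b^+=b$ because $(b+j)(w)=b(w^*)$. Hence $U_\gamma\leq b$ for all $\gamma$.

\begin{lem}\label{treeLem}
For every countable $\al\geq1$ and every $b_0>0$, there is a weighted tree with weight $b_0$ at the root such that $U_\al=b$, and $U_\gamma\neq b$ for all $\gamma<\al$.
\end{lem}
\begin{proof}
Suppose first that $\al=\beta+1$. Theorem \ref{oldThm} gives a system and an invariant measure $x$ with $u_\beta(x)<u_\al(x)<\infty$. Number all finite sequences by distinct integers $i(w)$, parents first, and let $\epsilon_w=2^{-i(w)}$. We label each node $v$ by a measure $x_v$, an ordinal $\gamma_v$ and a weight $b(v)\leq u_{\gamma_v}(x_v)$. The root receives $x$, $\al$ and $u_\al(x)$.

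If $b(v)=0$, then $v$ has no children. Otherwise $\gamma_v>0$. For each child $w$, use \eqref{transEq} to choose $x_w$ within $\epsilon_w$ of $x_v$, and $\gamma_w<\gamma_v$, such that
\begin{align*}
u_{\gamma_w}(x_w)+\tau_{i(w)}(x_w)&>u_{\gamma_v}(x_v)-\epsilon_w\ \text{ and }\gamma_w+1=\gamma_v&&\text{if $\gamma_v$ is a successor},\\
u_{\gamma_w}(x_w)&>u_{\gamma_v}(x_v)-\epsilon_w&&\text{if $\gamma_v$ is a limit}.
\end{align*}
Put $b(w)=\max\bigl(0,\min(u_{\gamma_w}(x_w),\,b(v)-\epsilon_w)\bigr)$. Then $0<j(w)\leq\tau_{i(w)}(x_w)+\epsilon_w$, and $j(w)\leq\epsilon_w$ in the limit case. There is no infinite branch because the ordinals decrease.

Induction on $\gamma_v$, letting $w$ run through the children of $v$, gives $U_{\gamma_v}(v)=b(v)$. Thus $U_\al=b$. On the other hand, $w\mapsto x_w$ is continuous by \eqref{contEq}, and for fixed $k$ we have $j(w)\leq\tau_k(x_w)+o(1)$ as $i(w)\to\infty$. Induction on $\gamma$ therefore gives $U_\gamma(v)\leq u_\gamma(x_v)$ for all $v$. In particular $U_\beta<b$ at the root. Finally, multiply $b$ by a constant to make the root weight $b_0$.

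If $\al$ is a limit, take successor ordinals $\al_n$ increasing to $\al$, and trees for $\al_n$ with root weights $b_0n/(n+1)$. Attach them as the subtrees of a new root of weight $b_0$. These subtrees are open and closed, so their functions $U_\gamma$ do not change. Upper semi-continuity gives $U_\al=b_0$ at the new root.
\end{proof}

\section{Return maps and corner saddles}\label{secReturn}

All diffeomorphisms in this section and the next are $C^\infty$.

Let $o$ be a dissipative nonresonant saddle of $f$ with a homoclinic arc, and let $\pi,\lambda,\zeta$ refer to $o$. In a linear chart, take an iterate of a short subarc of the form $J\times\{0\}$, where $J=[x_-,x_+]$ and $0<x_-<x_+<\min(1,|\lambda|x_-)$. We may assume that its iterates are pairwise disjoint. Choose $t$ so that $T=f^t=(T_1,T_2)$ maps it into $\{0\}\times(-1,1)$. Then $\iota(x)=T_2(x,0)$ has nonvanishing derivative.

\begin{lem}\label{returnLem}
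Let $F$ be smooth and compactly supported in $\interior J$, with $\sup|F|<\min(1,|\lambda|x_-)$. There are perturbations $f_m\to f$ in $C^\infty$, supported in any given neighborhood of $J\times\{0\}$, with the following property. In the coordinates $(x,Y)=(x,y/\zeta^m)$, the restrictions $R_m$ of $f_m^{t+m\pi}$ to $J\times[-1,1]$ converge in $C^\infty$ to $(x,Y)\mapsto(F(x),\iota(x))$.
\end{lem}
\begin{proof}
Write $T_1(x,y)=d(x,y)y$, where $d(x,0)\neq0$. Let $\beta$ be a bump function with small support, equal to $1$ near $0$. Put $f_m=f\circ\Psi_m$, where
\[
\Psi_m(x,y)=\bigl(x,\ y+\lambda^{-m}F(x)\beta(y)/d(x,0)\bigr).
\]
With $y'=\zeta^mY+\lambda^{-m}F(x)/d(x,0)$, the map $A^mT\Psi_m$ reads
\[
(x,Y)\mapsto\bigl(d(x,y')\lambda^my',\ T_2(x,y')\bigr).
\]
It has the stated limit because $(\lambda\zeta)^m\to0$. It equals $R_m$ for large $m$, because the bound on $F$ keeps the intermediate iterates out of the support of $\Psi_m$.
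\end{proof}

\begin{defn}
A \textbf{corner saddle} is a dissipative nonresonant saddle with positive multipliers and a homoclinic arc, such that one of its unstable branches and one of its stable branches contain no chain recurrent point.
\end{defn}
The condition on the branches is $C^1$ open, since it can be tested on compact fundamental segments.

\begin{lem}\label{cornerLem}
If $f$ has a dissipative nonresonant saddle with a homoclinic arc, then a small perturbation of $f$ has a corner saddle.
\end{lem}
\begin{proof}
Choose disjoint compact intervals $I,I'\subset\interior J$ and an affine bijection $\ell:I\to I'$. Identify $I$ affinely with $[-3,5]$. Take a smooth $G:I\to\interior I$ with
\[
G([-3,-1])\subset(-3,-1),\qquad G(x)=2x\text{ on }[-1,2],\qquad G=0\text{ on }[3,5].
\]
Apply Lemma \ref{returnLem} with $F=\ell$ on $I$ and $F=G\circ\ell^{-1}$ on $I'$. On $\Omega=I\times[-1,1]$, the map $S=R_m^2$ converges in $C^\infty$ to $(G(x),\iota(\ell(x)))$. Its Jacobian is positive, since that of $R_m$ has constant sign, and it tends to $0$.

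For large $m$, both $\Omega$ and $\Omega^-=[-3,-1]\times[-1,1]$ are mapped by $S$ into their interiors. In the strip over $[-1,2]$ there is a dissipative saddle $p$ with positive multipliers. The points whose forward orbits stay in that strip form its stable curve $\Sigma$, a graph over $[-1,1]$ converging in $C^\infty$ to $\{x=0\}$. The left unstable branch of $p$ enters $\Omega^-$, so it contains no chain recurrent point.

A point of $\Omega\setminus\Sigma$ that is mapped into $\Sigma$ has $x\geq2$. Since $\iota\circ\ell$ is strictly monotone, the images of all such points lie on one side of $p$ in $\Sigma$. Let $\Sigma^-$ be the other component of $\Sigma\setminus\{p\}$. Then $S^{-1}(\Sigma^-)\cap\Omega\subset\Sigma^-$. Since $S$ contracts $\Sigma$, each point of $\Sigma^-$ has a backward iterate outside $\Omega$, and so it is not chain recurrent.

The unstable curve of $p$ extends over $[3.2,3.8]$. Its image under $R_m$ contains a graph over $I''=\ell([3.3,3.7])$, and these graphs converge in $C^\infty$. The limit of $R_m$ maps them into $\{x=0\}$. The value $R_m(x,Y)$ depends on $F$ only through $F(x)$, and the derivative with respect to this value tends to $(1,0)$. By the implicit function theorem, we can add to $F$ a function supported in $\ell((3,4))$, tending to $0$ in $C^\infty$, so that the graph over $I''$ is mapped into $\Sigma$. This changes neither $\Sigma$ nor the graph, and the preceding arguments still apply. Now $p$ has a homoclinic arc. Make $p$ nonresonant and restore the arc.
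\end{proof}

We say that a perturbation \textbf{respects} $p$ if it is trivial near $O(p)$ and $p$ still has a homoclinic arc. This holds if its support misses the closure of the orbit of some homoclinic arc. A corner saddle remains one under $C^1$-small perturbations that respect it.

\begin{lem}\label{transferLem}
Let $p$ be a corner saddle, and let $o_1,o_2$ be related to $p$. After a small perturbation respecting $p$, the curves $W^u(o_1)$ and $W^s(o_2)$ share an arc.
\end{lem}
\begin{proof}
Take disjoint subarcs $I_1,I_2$ of a short homoclinic arc of $p$. The inclination lemma gives arcs $\gamma_n^u\subset W^u(o_1)$ and $\gamma_n^s\subset W^s(o_2)$ converging to $I_1$ in $C^\infty$. (If $o_i\in O(p)$, use $I_1$ itself.) The backward images of $\gamma^u_n$ stay close to the backward images of $I_1$ and to one fixed heteroclinic orbit. The same holds for the forward images of $\gamma_n^s$. Hence all of them avoid a fixed neighborhood of $I_1$, which may be taken to miss the closure of the orbit of $I_2$. Replace $f$ by $f\circ\Phi_n$, where $\Phi_n\to\Id$ is supported in this neighborhood and moves a subarc of $\gamma_n^u$ into $\gamma_n^s$.
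\end{proof}

\begin{lem}\label{weakLem}
Let $p$ be a corner saddle, let $o$ be a dissipative saddle related to $p$, and let $\epsilon>0$. After a small perturbation respecting $p$, there is a nonresonant saddle $q\notin O(p)$, related to $p$, with negative unstable multiplier, $\chi(q)<\epsilon$, and $\|\mu_q-\mu_o\|_*<\epsilon$.
\end{lem}
\begin{proof}
Make $o$ nonresonant, and give it a homoclinic arc by Lemma \ref{transferLem}. If $o\in O(p)$, simply use part of a homoclinic arc of $p$. Apply Lemma \ref{returnLem} with a function $F$ that decreases from above $x_+$ to below $0$ on some interval $J_1\subset\interior J$, with $F'\leq-3$ there. For large $m$, Lemma \ref{horseLem} gives a fixed saddle $q$ of $R_m$ related to $o$, hence to $p$. Its unstable multiplier is negative and bounded, while its period $t+m\pi$ tends to infinity. Thus $\chi(q)\to0$. All but $t$ steps of its orbit are spent in the linear passage near $O(o)$, so $\mu_q\to\mu_o$. Fix a large $m$ and make $q$ nonresonant. Each of these perturbations can be supported away from the closure of the orbit of a homoclinic arc of $p$.
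\end{proof}

\section{``Fold-and-delay''}\label{secFold}

The following proposition adds one horseshoe. Its essential feature is conclusion (3), which concerns every chain recurrent point in the support of the fold.

\begin{prop}\label{foldProp}
Let $p$ be a corner saddle of $f$, and let $0<\kappa<\chi(p)/r$. Let $o$ be a dissipative saddle related to $p$, and let $K$ be a compact set disjoint from $O(p)$. Let $0<\eta<1$, $\delta>0$ and $s\geq r$. Then there exist diffeomorphisms $f'$ and $g$, a chart $V$ at $p$, concentric coordinate squares $B\subset B^+\subset V\setminus\{p\}$ of side ratio $2$, integers $0<L<P$, and a number $N\geq1$, such that the following hold.
\begin{enumerate}
\item $\|f'-f\|_{C^s}<\delta$, $\|g-f'\|_{C^r}<\delta$, and $g=f'$ outside $B$. The perturbation $g$ respects $p$, which is a corner saddle of $g$. Also $\diam V<\delta$ and $V\cap K=\emptyset$.
\item $P>1/\delta$ and $|P^{-1}\log N-\kappa\eta|<\delta$.
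\item Let $z\in B\cap\CR(g)$. Then $g^tz\notin B$ for $0<t<P$, and $g^tz\notin K$ for $L\leq t<P$, and
\[
\|\E_P(z)-(1-\eta)\mu_o-\eta\mu_p\|_*<\delta.
\]
Moreover, $\diam g^t(B\cap\CR(g))<\delta$ for $0\leq t\leq P$.
\item The map $g^P$ has a hyperbolic set $H\subset\interior B$ conjugate to a full shift on $N'$ symbols, with $|P^{-1}\log N'-\kappa\eta|<\delta$. Its periodic points are related to $p$, and $|\det Dg^P|<1$ on $H$.
\item The side of $B$ exceeds $e^{-\delta P}$. The coordinate map of $V$, and the map $(X,y)\mapsto g^L(X/N,y)$ defined for $(X/N,y)\in B^+$, have $C^s$ norms less than $e^{\delta P}$.
\end{enumerate}
\end{prop}

\begin{proof}
Here $\pi,\lambda,\zeta$ refer to $p$. Let
\[
c=\tfrac12\eta\min\bigl(\kappa,\ \chi(p)-r\kappa,\ \pi^{-1}|\log(\lambda\zeta)|\bigr)>0.
\]

\subsection{Setup}
By Lemmas \ref{weakLem} and \ref{transferLem}, after a small perturbation respecting $p$ we may assume the following. There is a nonresonant saddle $q$, related to $p$, with unstable multiplier $\lambda_q<-1$ and
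\begin{equation}\label{qEq}
\|\mu_q-\mu_o\|_*<\delta/2,\qquad(2s+3)\chi(q)<\tfrac12\min(c,\delta),
\end{equation}
and $W^u(p)$ and $W^s(q)$ share an arc.

Orient the linear coordinates at $p$ so that the two branches without chain recurrence are the negative half-axes. A point close to $p$ with $x<0$ has a forward iterate close to a fixed fundamental segment of the first branch, so it is not chain recurrent. Backward iteration gives the same for $y<0$. Hence, for a small enough linear chart $V$, the compact set
\[
\mathcal C=\{(x,y)\in V:\ x\leq-1/\lambda\ \text{ or }\ y\leq-\zeta\}
\]
misses $\CR(f)$. It then misses $\CR(g)$ for every $g$ that is $C^0$ close to $f$. Take $V$ so small that $V,\dots,f^{\pi-1}(V)$ miss $K$ and have diameter less than $\delta$.

Let $z_0=(x_0,0)$ be an interior point of an iterate of the common arc, with $|x_0|<1/\lambda$. It is chain recurrent, so $x_0>0$. Fix a linear chart at $q$, with linear map $A_q$. Let $T_{\rm in}=f^{t_1}$ send $z_0$ to an interior point of its stable axis. Let $z_1$ be an interior point of its unstable axis at which $W^s(p)$ crosses transversally. Let $T_{\rm out}=f^{t_2}$ send $z_1$ to a point of $\{0\}\times(-1,1)\subset V$.

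Let $Z$ be the closure of the union of $\{f^tz_0:t\geq1\}$, the orbit of $z_1$, and the orbit of a homoclinic arc of $p$. Then $z_0\notin Z$. Choose a compact neighborhood $W\subset V$ of $z_0$ that misses $Z$ and lies in $\{\lambda^{-1/4}x_0<x<\lambda^{1/4}x_0\}$. The remaining perturbations are supported in $W$, so they respect $p$. They depend on an integer $m\to\infty$, and implied constants do not depend on $m$.

\subsection{The delay}
Pull back a small arc of $W^s(p)$ through $z_1$ by $A_q^m$, and then by $T_{\rm in}$. Near $z_0$ we obtain graphs $y=\varphi_m(x)$ with $\varphi_m\to0$ in $C^\infty$. Let $\Phi_m\to\Id$ in $C^\infty$ be supported in $W$ and equal to $(x,y+\varphi_m(x))$ on a fixed neighborhood of $z_0$. Put $f'=f\circ\Phi_m$, and
\[
\Gamma=|\lambda_q|^m,\qquad\sigma=\Gamma^{-2},\qquad L=t_1+m\pi_q+t_2,
\]
where $\pi_q$ is the period of $q$. Let $B=\{|x-x_0|\leq\sigma,\ |y|\leq\sigma\}$, and let $B^+$ be twice as large.

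For $0<t\leq L$, the set $(f')^t(B^+)$ has diameter $O(\Gamma\sigma)=o(1)$ and lies within $o(1)$ of $Z$. It therefore misses $W$, and on $B^+$ we have
\[
T:=(f')^L=T_{\rm out}\circ A_q^m\circ T_{\rm in}\circ\Phi_m,\qquad\|T\|_{C^k}=O(\Gamma^k)\quad(k\geq1).
\]
Write $T=(T_1,T_2)$ in $V$. By construction $T_1(x,0)=0$, so $T_1=d(x,y)y$ with $\|Dd\|=O(\Gamma^2)$. The map $T_{\rm in}$ sends $\partial_y$ to a vector transverse to the stable axis of $q$, and the crossing at $z_1$ is transverse. Hence $d_0:=d(z_0)=\lambda_q^m(c_0+o(1))$ for some $c_0\neq0$. We fix the parity of $m$ so that $d_0<0$. On $B^+$ we then have
\[
d<0,\qquad d/d_0=1+O(1/\Gamma).
\]

\subsection{The fold}
Put
\[
n=\Bigl\lfloor\frac{\eta L}{(1-\eta)\pi}\Bigr\rfloor,\qquad P=L+n\pi,\qquad N=e^{\kappa n\pi}.
\]
Then $n\pi/P\to\eta$, which gives (2). By the definition of $c$ and \eqref{qEq}, for large $m$,
\begin{equation}\label{ratesEq}
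\max\bigl(N^{-1},\ N^r\lambda^{-n},\ (\lambda\zeta)^n\bigr)\leq e^{-cP},\qquad\Gamma^{2s+3}\leq e^{\min(c,\delta)P/2}.
\end{equation}
Let $x_1=\lambda^{1/2}x_0$. Fix a bump function $0\leq\beta\leq1$ supported in $(-1,1)^2$ and equal to $1$ on $[-\frac12,\frac12]^2$. Define $g=f'\circ\Psi$, where
\[
\Psi(x,y)=\Bigl(x,\ y+d_0^{-1}\lambda^{-n}x_1\,\beta\bigl(\tfrac{x-x_0}{\sigma},\tfrac y\sigma\bigr)\cos Nx\Bigr).
\]
Since $N\geq1/\sigma$, we have $\|\Psi-\Id\|_{C^r}=O(N^r\lambda^{-n})\to0$. Thus $\Psi$ is a diffeomorphism supported in $B$, and (1) holds. On $B^+$ we have $g^L=T\circ\Psi$. The derivatives of $(X,y)\mapsto\Psi(X/N,y)$ up to order $s$ are $O(1+\lambda^{-n}\sigma^{-s})=O(1)$. The map in (5) therefore has $C^s$ norm $O(\Gamma^s)$, and (5) follows from \eqref{ratesEq}.

\subsection{Chain recurrent points}
Let $z=(x,y)\in B\cap\CR(g)$, and write $g^Lz=(x',y')$. If $y<0$, then the backward $A$-orbit of $z$ reaches $\mathcal C$ without meeting $W$ again, which is impossible. So $y\geq0$. Forward iteration shows in the same way that $x'\geq0$. Since $d<0$,
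\[
0\leq x'=d(\Psi z)\bigl(y+d_0^{-1}\lambda^{-n}x_1\beta\cos Nx\bigr)\leq(1+o(1))\lambda^{-n}x_1.
\]
It follows that $A^i(x',y')$ lies in $V$ for $0\leq i\leq n$ and outside $W$ for $i<n$. Hence $g^{L+i\pi}z=A^i(x',y')$ for $0\leq i\leq n$.

So the orbit of $z$ first makes $m$ turns in the linear chart of $q$, up to $t_1+t_2$ further steps, and then makes $n$ turns in $V$. Therefore $\E_P(z)\to(1-\eta)\mu_q+\eta\mu_p$ uniformly in $z$. The remaining assertions of (3) follow from the description of $(f')^t(B^+)$ for $t\leq L$, and from the choice of $V$ for $t\geq L$.

\subsection{The horseshoe}
Use the coordinate $Y=y/\zeta^n$ on the rectangle $|x-x_0|\leq\sigma/2$, $|Y|\leq1$. There $\beta=1$, and $R=A^nT\Psi$ is given by
\[
R_1=\frac{d\circ\Psi}{d_0}\,x_1\cos Nx+(\lambda\zeta)^n(d\circ\Psi)\,Y,\qquad R_2=T_2\circ\Psi.
\]
By \eqref{ratesEq},
\begin{gather*}
R_1=x_1\cos Nx+o(1),\qquad\partial_xR_1=-x_1N\sin Nx+o(N),\\
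\partial_YR_1=O(\Gamma(\lambda\zeta)^n),\qquad\partial_xR_2=O(\Gamma),\qquad\partial_YR_2=O(\Gamma\zeta^n).
\end{gather*}
The first estimate keeps the intermediate iterates out of $W$, so $R=g^P$. Lemma \ref{horseLem} applies to the components of $\{-\frac12\leq\cos Nx\leq\lambda^{-1/4}\}$ contained in $|x-x_0|<\sigma/2$. Their number $N'$ is comparable to $\sigma N$. The two segments crossed in that lemma lie in $W^u(p)$ and $W^s(p)$ for $g$. Finally, $N\leq\lambda^n$ gives $\det DR=O(\Gamma^2(\lambda\zeta)^n)\to0$. This proves (4).
\end{proof}

\section{Construction by induction}\label{secInd}

In this section and the next, fix a $C^\infty$ diffeomorphism $f_0$ with a corner saddle $p$, a number $0<\kappa<\chi(p)/r$, and an infinite weighted tree $(\T,b)$ with root weight $b_0$. We identify the nodes with $1,2,\dots$, parents first. Put
\[
\m(v)=1+b_0-b(v),\qquad\eta_v=j(v)/\m(v)\quad(v>1),\qquad\eta_1=1/2.
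\]
Note that $1-\eta_v=\m(v^*)/\m(v)$ for $v>1$.

\subsection{The limit map}
Start with $K_0=\emptyset$. At stage $v$, apply Proposition \ref{foldProp} to $f_{v-1}$, with $K=K_{v-1}$, $\eta=\eta_v$, $s=r+v$ and $\delta=\delta_v$. For $v=1$ take $o=p$. For $v>1$ take for $o$ a periodic point in the continuation of the horseshoe $H_{v^*}$, with $\mu_o$ within $\delta_v$ of the measure of maximal entropy on the orbit of that horseshoe. Denote the resulting objects by $f_v'$, $f_v=g$, $B_v$, $L_v$, $P_v$, $N_v$ and $H_v$. Let $K_v$ be a compact neighborhood of $K_{v-1}\cup\bigcup_{t=0}^{P_v}f_v^t(B_v^+)$ that misses $O(p)$.

Conclusions (3) and (4) of the proposition, and the inclusions $f_v^t(B_v^+)\subset\interior K_v$, persist under $C^1$-small perturbations. For (3) this uses the upper semi-continuity of the chain recurrent set. Conclusion (5) persists under perturbations that are $C^{r+v}$-small on $K_v$, and all later folds are supported off $K_v$. The maximal measure of a horseshoe varies continuously with the map.

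We may therefore choose the numbers $\delta_v\leq2^{-v}$ successively, so small that:
\begin{itemize}
\item $f_v$ converges in $C^r$ to a diffeomorphism $f$ in any prescribed neighborhood of $f_0$;
\item these conclusions of stage $v$ hold for all later maps and for $f$;
\item $P_{v+1}\geq2P_v$, and after stage $v$ the maximal measures of $H_1,\dots,H_v$ move by at most $2^{-v}$.
\end{itemize}
The squares $B_v$ are disjoint and converge to $p$. The maps
\[
g_k=\Pi\circ\Bigl(f_k+\sum_{v>k}(f_v'-f_{v-1})\Bigr)
\]
are $C^\infty$, have derivatives bounded by a constant $\Lambda\geq1$ independent of $k$, and agree with $f$ outside $\bigcup_{v>k}B_v$. In particular $f$ is $C^\infty$ away from $p$.

From now on all dynamical notions refer to $f$. Let $\mu_v$ be the measure of maximal entropy on the orbit of $H_v$. The measures $\mu_v$ and $\mu_p$ are ergodic. They are distinct, since $\mu_v(B_v)>0$ while $\mu_p(B_v)=\mu_w(B_v)=0$ for $w<v$. As $\mu_v$ is an average of the measures $\E_{P_v}(z)$ with $z\in H_v$, we have
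\begin{align}
\|\E_{P_v}(z)-\mu_v\|_*&=O(2^{-v})\quad\text{for }z\in B_v\cap\CR(f),\label{empEq}\\
\|\mu_v-(1-\eta_v)\mu_{v^*}-\eta_v\mu_p\|_*&=O(2^{-v}),\label{mixEq}\\
|h(\mu_v)-\kappa\eta_v|&\leq2^{-v}.\label{entEq}
\end{align}
The diameter bound in (3) shows that, for each fixed $k$,
\begin{equation}\label{hiddenEq}
\tau_k(\mu_v)=h(\mu_v)\quad\text{for all large }v.
\end{equation}
Finally, if $z\in B_v\cap\CR(f)$ and $L_v\leq t<P_v$, then $f^tz$ lies in none of the squares. Indeed, the earlier squares lie in $K_{v-1}$ and the later ones miss $K_v$.

\subsection{Entropy at small scales}
We show that the horseshoes account for all hidden entropy.

\begin{prop}\label{upperProp}
For each $i\in\N$ there is $k_i$ with the following property. For every invariant measure $\nu$ there are numbers $c_v\geq0$ $(v>i)$, almost all zero, and a positive measure $\rho$, such that $\sum c_v+\rho(M)=1$ and
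\[
\Bigl\|\nu-\sum c_v\mu_v-\rho\Bigr\|_*\leq\frac1i,\qquad\tau_{k_i}(\nu)\leq\kappa\sum c_v\eta_v+\frac1i.
\]
\end{prop}
\begin{proof}
For a given error, the pairs $(\nu,t)$ satisfying these conditions with $t$ in place of $\tau_{k_i}(\nu)$ form a convex set. The pair $(\nu,\tau_{k_i}(\nu))$ is a barycenter of such pairs for ergodic measures. So it suffices to treat ergodic $\nu$ with error $1/(2i)$.

Let $\delta=1/(8i)$. We choose in turn a large order $s$, a large block length $\ell$, a large $k\geq\max(i,s)$, and a small $\epsilon\in(0,1)$, none depending on $\nu$. Below, $C$ denotes constants depending only on $s$ and $M$.

\emph{Itineraries.} Given $z\in\CR(f)$, scan the times $0,\dots,n-1$ from the left. If the current time $t$ has $f^tz\in B_v$ with $v>k$, call $[t,t+P_v)$ an \emph{excursion of type $v$} and resume at $t+P_v$. Otherwise resume at $t+1$. Only the last excursion can be incomplete, that is, not contained in $[0,n)$. Let $c_v(z,n)$ be the fraction of $[0,n)$ occupied by complete excursions of type $v$.

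Let $G_n$ be the set of $z\in\CR(f)$ with $\|\E_n(z)-\nu\|_*<\delta$ whose first $n$ iterates avoid every $B_v$ with $P_v>n^2$. Conclusion (3) gives $\nu(B_v)\leq1/P_v$, and $P_{v+1}\geq2P_v$. Hence $\nu(G_n)\to1$. Put
\[
S_n=\max_{z\in G_n}\ \kappa\sum_vc_v(z,n)\eta_v.
\]
For large $k$ we have $e^{-\delta}+\sum_{v>k}e^{-\delta P_v}\leq1$. By induction on $n$, there are then at most $e^{\delta n}$ ways to place complete excursions in $[0,n)$. Allowing for an incomplete one, the points of $G_n$ have at most $(n^3+1)e^{\delta n}$ itineraries.

\emph{Reparametrization.} Fix an itinerary and a ball $B(x,n,\epsilon)$. Let $Z$ be the set of points of $G_n$ in this ball with this itinerary. Let $n'$ be the start of the incomplete excursion, or $n$ if there is none. Divide $[0,n')$ into the \emph{delay blocks} $[t,t+L_v)$ of the complete excursions and \emph{ordinary blocks} of length at most $\ell$. If $P_v\geq\ell$ for all $v>k$, then $2n/\ell+1$ ordinary blocks suffice. During them, the orbits of points of $Z$ follow $g_k$.

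Call $\varphi:Q\to M$ an $\epsilon$-chart if $|\varphi|_s\leq\epsilon$. Cover $M$ by finitely many $\epsilon$-charts. At each block, with block map $G$, we replace a chart $\varphi$ by a family of $\epsilon$-charts $G\circ\varphi\circ\theta$. Here the maps $\theta:Q\to Q$ are $1$-Lipschitz, and their images cover the parameters of the points coming from $Z$.

For an ordinary block, $G=g_k^t$ with $t\leq\ell$. If $\epsilon$ is small, then $\|D^s(\epsilon^{-1}G\circ\varphi)\|\leq2\Lambda^\ell$. The images of the points of $Z$ lie in a ball of radius $\epsilon$, so by Lemma \ref{YomdinLem} we need at most $C(2\Lambda^\ell)^{2/s}$ maps $\theta$. If $s$ and then $\ell$ are large, the ordinary blocks together contribute a factor $e^{\delta n+O(1)}$.

For a delay block of type $v$ we use conclusion (5). Subdivide $Q$ into at most $Ce^{4\delta_vP_v}$ squares, and keep the pieces that meet $B_v$. Each such piece lies in $B_v^+$, and its coordinate expression $(\varphi_1,\varphi_2)$ satisfies $|(\varphi_1,\varphi_2)|_s\leq\epsilon$. The map $\epsilon^{-1}(N_v\varphi_1,\varphi_2)$ has $s$th derivative at most $N_v$, and its image is covered by $CN_v$ unit balls. Lemma \ref{YomdinLem} gives at most $CN_v^{1+2/s}$ maps $\theta$, covering $Q$, with $|(N_v\varphi_1,\varphi_2)\circ\theta|_s\leq\epsilon$. By (5), $|f^{L_v}\circ\varphi\circ\theta|_s\leq Ce^{\delta_vP_v}\epsilon$. A last subdivision into $Ce^{2\delta_vP_v}$ squares yields $\epsilon$-charts. For large $s$ and $k$, the total factor is at most
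\[
Ce^{6\delta_vP_v}N_v^{1+2/s}\leq e^{(\kappa\eta_v+\delta)P_v}.
\]

We have now covered $Z$ by at most $e^{(S_n+2\delta)n+O(1)}$ pieces. On each piece, the position of a point of $Z$ at every block boundary is an $\epsilon$-Lipschitz function of its parameter.

Fix $\epsilon'>0$. During an excursion with $\delta_v<\epsilon'$, complete or not, all points of $Z$ stay $\epsilon'$-close by (3). The other excursions and the ordinary blocks have lengths bounded in terms of $\epsilon'$ and $\ell$. Thus each piece meets $Z$ in a set covered by a number of $(n,\epsilon')$ Bowen balls that is bounded independently of $n$.

\emph{Conclusion.} A set of measure greater than $1/2$ meets $G_n$ in measure greater than $1/3$ when $n$ is large. Summing over itineraries, we obtain
\[
h(\nu,\epsilon',1/3)\leq h(\nu,\epsilon,1/2)+\limsup_nS_n+3\delta.
\]
Let $\epsilon'\to0$, and choose $k_i$ with $2^{-k_i}\leq\epsilon$. Then $\tau_{k_i}(\nu)\leq S_n+4\delta$ for some large $n$. Take $z\in G_n$ realizing $S_n$, and let $c_v=c_v(z,n)$. Let $\rho$ be the part of $\E_n(z)$ coming from times outside the complete excursions. By \eqref{empEq}, $\|\nu-\sum c_v\mu_v-\rho\|_*\leq2\delta$ if $k$ is large.
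\end{proof}

\section{Computation of the transfinite sequence}\label{secComp}

For an invariant measure $\nu$, let $\nu[v]$ and $\nu[p]=\nu(O(p))$ be the masses of $\mu_v$ and $\mu_p$ in its ergodic decomposition. For bounded $\psi\geq0$ on $\T$, define
\[
\widehat\psi(\nu)=\kappa\sum_v\frac{\nu[v]}{\m(v)}\,\psi(v),\qquad E(\nu)=\kappa\,\nu[p].
\]
The function $E$ is u.s.c., because $O(p)$ is closed. Consider the invariant probability measures
\[
x_v=\frac{\m(v)\mu_v+b(v)\mu_p}{1+b_0}.
\]
We have $(1+b_0)(x_v-x_{v^*})=\m(v)\bigl(\mu_v-(1-\eta_v)\mu_{v^*}-\eta_v\mu_p\bigr)$. So $v\mapsto x_v$ is continuous, by \eqref{mixEq} and \eqref{contEq}.

\begin{lem}\label{superLem}
If $\psi\geq0$ is bounded and u.s.c.\ on $\T$, then $\widehat\psi$ is u.s.c.\ and
\[
\lim_k\widetilde{\widehat\psi+\tau_k}\leq\widehat{\psi^+}.
\]
Moreover, $\lim_k\widetilde{E+\tau_k}\leq E$.
\end{lem}
\begin{proof}
Increase the numbers $k_i$ of Proposition \ref{upperProp} so that $\tau_{k_i}(\mu_v)\leq1/i$ for $v\leq i$. Let $\nu_i\to\nu$. Remove from $\nu_i$ its components $\mu_v$ and $\mu_p$. Apply Proposition \ref{upperProp} to the normalized remainder, if it is nonzero, and multiply the result by the mass of the remainder. We get coefficients $c_{i,v}\geq0$, vanishing for $v\leq i$. Define a measure $\Q_i$ on $\T$, of mass at most $1$, by
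\[
\m(v)\,\Q_i(\{v\})=\nu_i[v]+c_{i,v}.
\]
Using \eqref{entEq} and $\m(v)\eta_v=j(v)$, we have
\begin{equation}\label{QEq}
\widehat\psi(\nu_i)\leq\kappa\int\psi\,d\Q_i,\qquad\tau_{k_i}(\nu_i)\leq\kappa\int j_i\,d\Q_i+o(1).
\end{equation}
Also, $\nu$ is the limit of measures that dominate
\[
\int\m(v)\mu_v\,d\Q_i+\nu_i[p]\mu_p=(1+b_0)\int x_v\,d\Q_i+\Bigl(\nu_i[p]-\int b\,d\Q_i\Bigr)\mu_p.
\]
Every subsequence has a further subsequence along which $\Q_i\to\Q$ weakly, $\nu_i[p]\to t_1$, and $\int b\,d\Q_i\to t_2$. Since $b$ is u.s.c., $t_2\leq\int b\,d\Q$. Continuity of $x_v$ gives
\[
\nu\ \geq\ \sum_v\m(v)\Q(\{v\})\,\mu_v+\Bigl(t_1+\int b\,d\Q-t_2\Bigr)\mu_p,
\]
with nonnegative coefficients. Distinct ergodic measures are mutually singular, so
\begin{equation}\label{massEq}
\nu[v]\geq\m(v)\Q(\{v\}),\qquad\nu[p]\geq t_1+\int b\,d\Q-t_2.
\end{equation}
By \eqref{QEq} and \eqref{massEq}, $\limsup\widehat\psi(\nu_i)\leq\kappa\int\psi\,d\Q\leq\widehat\psi(\nu)$. Thus $\widehat\psi$ is u.s.c.

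For $i\geq k$ we have $\psi+j_i\leq\widetilde{\psi+j_k}$. Letting $i$ and then $k$ tend to infinity gives
\begin{equation}\label{portEq}
\limsup_i\int(\psi+j_i)\,d\Q_i\leq\int\psi^+\,d\Q.
\end{equation}
Hence $\limsup(\widehat\psi+\tau_{k_i})(\nu_i)\leq\widehat{\psi^+}(\nu)$. Taking $\psi=b=b^+$ in \eqref{portEq}, we also get
\[
\limsup_i(E+\tau_{k_i})(\nu_i)\leq\kappa\Bigl(t_1+\int b\,d\Q-t_2\Bigr)\leq E(\nu).
\]
The envelopes in the statement decrease with $k$, and $\nu_i\to\nu$ can be chosen to come within $1/i$ of the value at $\nu$ of the $k_i$th envelope. The two inequalities follow.
\end{proof}

\begin{prop}\label{compProp}
For every ordinal $\gamma$ and every node $v$,
\[
u_\gamma\leq\min(E,\widehat{U_\gamma}),\qquad u_\gamma(x_v)=\frac{\kappa\,U_\gamma(v)}{1+b_0}.
\]
If $U_\gamma=b$, then $u_\gamma=\min(E,\widehat b)$.
\end{prop}
\begin{proof}
The upper bound follows from Lemma \ref{superLem} by transfinite induction. At limit ordinals one uses that $E$ and $\widehat{U_\gamma}$ are u.s.c. Evaluating at $x_v$ gives $u_\gamma(x_v)\leq\kappa U_\gamma(v)/(1+b_0)$.

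For fixed $k$, equations \eqref{entEq} and \eqref{hiddenEq} give
\[
\tau_k(x_w)=\frac{\kappa\,j(w)}{1+b_0}+o(1)
\]
as the number of the node $w$ tends to infinity. Since $w\mapsto x_w$ is continuous, transfinite induction yields the reverse inequality at every $x_v$.

Suppose $U_\gamma=b$, and let $\nu$ satisfy $\widehat b(\nu)>0$; otherwise there is nothing to prove. Put $t=\min(1,E(\nu)/\widehat b(\nu))$. Then
\[
\sum_v\frac{t\,\nu[v](1+b_0)}{\m(v)}\,x_v=t\sum_v\nu[v]\mu_v+\frac{t\,\widehat b(\nu)}{\kappa}\,\mu_p\ \leq\ \nu,
\]
and the difference is a positive invariant measure. Since $u_\gamma$ is concave and nonnegative,
\[
u_\gamma(\nu)\geq\sum_v\frac{t\,\nu[v](1+b_0)}{\m(v)}\,u_\gamma(x_v)=t\,\widehat b(\nu)=\min(E,\widehat b)(\nu).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{secMain}

\begin{thm}\label{cornerThm}
Let $p$ be a corner saddle of a $C^\infty$ diffeomorphism $f_0$ of $M$. Let $\al\geq1$ be countable, and let $0<a<\chi(p)/r$. Every $C^r$ neighborhood of $f_0$ contains a diffeomorphism $f$, of class $C^\infty$ away from $p$, with $\al_0(f)=\al$ and $\|u_\al\|=a$.
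\end{thm}
\begin{proof}
Choose $\kappa\in(a,\chi(p)/r)$, and then $b_0$ with $\kappa b_0/(1+b_0)=a$. Construct $f$ as in Section \ref{secInd} from the tree of Lemma \ref{treeLem}. By Proposition \ref{compProp},
\[
u_\al=u_{\al+1}=\min(E,\widehat b).
\]
For $\gamma<\al$ there is a node with $U_\gamma(v)<b(v)$, and then $u_\gamma(x_v)<u_\al(x_v)$. Hence $\al_0(f)=\al$. Since $b/\m\leq b_0$, we have
\[
u_\al(\nu)\leq\kappa\min\bigl(\nu[p],\ b_0(1-\nu[p])\bigr)\leq a,
\]
with equality at the measure $x_1$ of the root.
\end{proof}

\begin{thm}\label{mainThm}
Let $M$ be a closed surface and let $1\leq r<\infty$.
\begin{enumerate}
\item Let $\mathcal U\subset\Diff^r(M)$ be an open set that meets $\HT^r$. There is $a_0>0$ such that, for every countable $\al\geq1$ and every $a\in(0,a_0)$, some $f\in\mathcal U$ has $\al_0(f)=\al$ and $\|u_\al\|=a$. It can be chosen $C^\infty$ away from one point.
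\item For every countable $\al$, the $C^r$ closure of $\{f:\al_0(f)=\al\}$ contains $\overline{\HT^r}$.
\item For $r=1$ and every countable $\al\geq1$, this closure equals $\overline{\HT^1}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{GTSThm}, $\mathcal U$ contains a $C^\infty$ diffeomorphism with a homoclinic arc, and we may take its saddle nonresonant. Then $|\lambda\zeta|\neq1$. Inversion is a homeomorphism of $\Diff^r(M)$ that preserves the transfinite sequence, so we may assume that the saddle is dissipative. Lemma \ref{cornerLem} gives $f_0\in\mathcal U$ with a corner saddle $p$. Theorem \ref{cornerThm} proves (1) with $a_0=\chi(p)/r$.

Statement (2) follows, the case $\al=0$ being given by the density of $C^\infty$ diffeomorphisms. Liao, Viana and Yang \cite{LVY} proved that every $C^1$ diffeomorphism outside $\overline{\HT^1}$ is $h$-expansive. Such a map has order $0$, which gives (3).
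\end{proof}

\begin{cor}\label{existenceCor}
Let $M$ be a compact smooth manifold of dimension $d\geq2$. Let $1\leq r<\infty$, let $\al\geq1$ be countable, and let $a>0$. Then $M$ has a $C^r$ diffeomorphism with $\al_0=\al$ and $\|u_\al\|=a$.
\end{cor}
\begin{proof}
Take a smooth flow on the sphere, supported in an open disc $\Delta\subset\R^2$, with a homoclinic loop at a dissipative nonresonant saddle. Its time-one map has a homoclinic arc, so Lemma \ref{cornerLem} gives a nearby map with a corner saddle $p$. Replace this map by its $n$th power, with $n$ large and coprime to the period of $p$. Then $p$ is still a corner saddle, and $\chi(p)>ra$. Let $f$ be given by Theorem \ref{cornerThm}. All our perturbations are supported near saddles and their invariant manifolds, so we can keep $f$ equal to the identity outside $\Delta$. For $d=2$, copy $f$ into a chart of $M$ and apply Fact \ref{entFact}(4).

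Let $d\geq3$. Being obtained from a flow by taking a power and making $C^1$-small perturbations, $f$ is $C^r$ isotopic to the identity through maps supported in $\overline\Delta$. Choose such an isotopy $F_t$, with $F_t=f$ for $t\leq1/4$ and $F_t=\Id$ for $t\geq1/2$. Let $\beta_1\geq0$ be a compactly supported smooth function on $\R^2$, equal to $1$ on $\overline\Delta$. Let $\beta_2$ be smooth on $\R^{d-2}$, positive on the open unit ball and zero elsewhere.

On $\R^2\times\R^{d-2}$, compose the time-one map of the vector field $(0,-\beta_1(z)\beta_2(w)w)$ with the map $(z,w)\mapsto(F_{|w|}(z),w)$. The result is a compactly supported $C^r$ diffeomorphism, which we copy into a chart of $M$. It does not increase $|w|$. It strictly decreases $|w|$ unless $w=0$ or $\beta_1(z)\beta_2(w)=0$, and in the latter case the point is fixed. So every ergodic measure of positive entropy is carried by $\overline\Delta\times\{0\}$, where the map is $f$. Fact \ref{entFact}(4) completes the proof.
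\end{proof}

\end{document}
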